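\documentclass[a4paper,12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\title{Bounding the oddness of cubic graphs\\ with a pair of $2$-factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{definition}{section}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{problem}[definition]{Problem}

\newtheorem*{restateMain}{Theorem~\ref{thmMain}}
\newtheorem*{restateRatio}{Corollary~\ref{corRatio}}
\newtheorem*{restateAlg}{Corollary~\ref{corAlg}}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}

\begin{document}

\maketitle

\begin{abstract}
We prove that every connected bridgeless cubic graph on $n$ vertices has a $2$-factor with at most $(7n+24)/47$ odd circuits. The Petersen graph attains this bound. It follows that the asymptotic oddness ratio of snarks is at least $47/7\approx 6.714$. The earlier lower bounds were $35/6\approx 5.833$ and, implicitly, $6$. The best construction gives $7.5$, and we do not determine the exact value.
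For the proof we fix a $2$-factor that meets all minimal edge-cuts of sizes $3$ and $4$, and we draw a second $2$-factor from the perfect matching polytope. We show that each short odd circuit of the first $2$-factor lowers the expected number of circuits of the second one.
\end{abstract}

\section{Introduction}

The \emph{oddness} $\omega(G)$ of a bridgeless cubic graph $G$ is the least number of odd circuits in a $2$-factor of $G$. (A \emph{circuit} is a connected $2$-regular graph. Parallel edges are allowed, loops are not.) The oddness is zero exactly for $3$-edge-colourable graphs, and it is a standard measure of how far a graph is from being colourable. By a \emph{snark} we mean a connected bridgeless cubic graph of positive oddness.

It is natural to ask how many vertices a snark of large oddness must have. Lukoťka, Máčajová, Mazák, and Škoviera \cite{LMMS} studied this question through the \emph{asymptotic oddness ratio}
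\[
A_\omega=\liminf_{|V(G)|\to\infty} \frac{|V(G)|}{\omega(G)},
\]
where $G$ ranges over all snarks.

\begin{problem}
\label{prob}
Determine $A_\omega$. In particular, is $A_\omega=7.5$?
\end{problem}

A construction of Steffen \cite{Steffen} gives $A_\omega\le 9$. The authors of \cite{LMMS} lowered this to $A_\omega\le 7.5$, using chains of copies of the Petersen graph with an edge removed. We know of no better construction.

The published lower bounds come from $2$-factors with few circuits of length $5$. In this way the bound $A_\omega\ge 5.41$ was obtained in \cite{LMMS}, and Candráková and Lukoťka \cite{CL} raised it to $35/6\approx 5.833$. A slightly better bound is implicit in the work of Mömke and Svensson \cite{MS} on the travelling salesman problem. In a bridgeless cubic graph their tour consists of a $2$-factor and some doubled edges, and this $2$-factor has at most $(n+4)/6$ circuits. Thus $A_\omega\ge 6$. The shorter tours found later \cite{DKM,WYY} need not contain a $2$-factor, so they do not bound the oddness.

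Neither approach can pass $6$ on its own. If half of the vertices lie on $5$-circuits, then counting lengths still allows $n/10+n/14=6n/35$ odd circuits. A count of all circuits fails too: insert $k$ circuits of length $2$ into each edge of the cubic graph on two vertices, and every $2$-factor of the result has $k+1=(n+4)/6$ circuits.

We take our strategy from the paper of Candráková and Lukoťka on short cycle covers \cite{CLcover}. They select a $2$-factor by bounding a linear function on the perfect matching polytope. Then they build two objects from it, estimate both in terms of its circuit lengths, and take a convex combination of the estimates. Our two objects are $2$-factors. The first one is provided by a theorem of Kaiser and Škrekovski \cite{KS}. The second one is drawn from a point of the polytope introduced by Kaiser, Kráľ, and Norine \cite{KKN}, and we count its circuits with a variant of the argument of Mömke and Svensson. The new ingredient is that circuits of length $5$, $7$, and $9$ in the first $2$-factor, which are the expensive ones there, make the second $2$-factor cheaper. This gives the following bound.

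\begin{restateMain}
Every connected bridgeless cubic graph on $n$ vertices has a $2$-factor with at most $(7n+24)/47$ odd circuits.
\end{restateMain}

Equality holds for the Petersen graph. The theorem does not settle Problem~\ref{prob}, but it removes almost half of the interval between $6$ and $7.5$.

\begin{restateRatio}
We have $47/7\le A_\omega\le 15/2$.
\end{restateRatio}

\begin{restateAlg}
A $2$-factor satisfying Theorem~\ref{thmMain} can be found in polynomial time.
\end{restateAlg}

\section{Counting circuits in a random $2$-factor}

Let $G$ be a connected bridgeless cubic graph. For $S\subseteq V(G)$, the \emph{cut} $\delta(S)$ consists of the edges between $S$ and its complement. A \emph{bond} is a minimal non-empty cut. Every cut is a disjoint union of bonds, and $\delta(S)$ is a bond exactly when both of its sides induce connected subgraphs. Since $G$ has no bridge, cuts of size $2$ and $3$ are bonds. For each perfect matching $M$, the numbers $|S|$, $|\delta(S)|$, and $|M\cap\delta(S)|$ have the same parity. We write $G-M$ for the $2$-factor complementary to $M$, and $c(F)$ for the number of circuits of a $2$-factor $F$.

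A perfect matching $M$ is \emph{admissible} if it contains no bond of size $3$ or $4$. In that case $M$ has exactly one edge in each cut of size $3$, and $G-M$ has no triangle. A \emph{companion} of $M$ is a random perfect matching $N$ such that
\[
\Pro(e\in N)=
\begin{cases}
1/5 & \text{if } e\in M,\\
2/5 & \text{if } e\notin M.
\end{cases}
\]
We ignore outcomes of probability zero.

By Edmonds' theorem \cite{Edmonds}, a non-negative vector ${\bf p}\in\mathbb{R}^{E(G)}$ is a convex combination of perfect matchings if and only if its coordinates sum to $1$ at each vertex and to at least $1$ on each cut $\delta(S)$ with $|S|$ odd. The next lemma is from \cite{KKN}, and we include its short proof.

\begin{lemma}
\label{lemCompanion}
Every admissible perfect matching has a companion. A companion always has exactly one edge in each cut of size $3$.
\end{lemma}
\begin{proof}
The prescribed probabilities sum to $1/5+2/5+2/5=1$ on each cut of size $3$, including the cuts around vertices. Every other odd cut has at least five edges, so the sum is at least $1$. Hence Edmonds' theorem applies. The number of edges of a companion in a cut of size $3$ is odd and has expectation $1$, so it is always $1$.
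\end{proof}

To a circuit of length $\ell$ we assign the \emph{saving}
\[
s(\ell)=
\begin{cases}
2/5 & \text{if } \ell=5,\\
1/3 & \text{if } \ell=7,\\
4/15 & \text{if } \ell=9,\\
1/5 & \text{otherwise.}
\end{cases}
\]
For a $2$-factor $F$, let $s(F)$ be the sum of the savings of its circuits. The rest of this section is devoted to the following theorem.

\begin{theorem}
\label{thmRandom}
Let $G$ be a connected bridgeless cubic graph on $n$ vertices, let $M$ be an admissible perfect matching of $G$, and let $N$ be any companion of $M$. Then
\[
\Ex\, c(G-N)\le \frac{n+4}{5}-s(G-M).
\]
\end{theorem}

Suppose that the theorem fails. We fix a counterexample $(G,M,N)$ with $n$ as small as possible and put $F=G-M$. We first exclude small cuts in $G$. Then we order the graph and charge each circuit of $G-N$ to the places where it begins and ends.

\subsection{Reductions for the proof of Theorem~\ref{thmRandom}}

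Both reductions may split one circuit of $F$ in two. The savings behave well under this operation.

\begin{lemma}
\label{lemSplit}
Let $\ell_1,\ell_2\ge 2$ be integers other than $3$, and let $\ell_1+\ell_2\in\{\ell,\ell+2\}$. Then $s(\ell_1)+s(\ell_2)\ge s(\ell)+1/5$.
\end{lemma}
\begin{proof}
All savings are at least $1/5$, so we may assume that $\ell\in\{5,7,9\}$. Then one of the two numbers, say $\ell_1$, is odd. As $5\le\ell_1\le\ell$, we have $s(\ell_1)\ge s(\ell)$.
\end{proof}

\begin{lemma}
\label{lem2cut}
The graph $G$ has no cut of size $2$.
\end{lemma}
\begin{proof}
Suppose that $\{u_1u_2,v_1v_2\}$ is a cut with sides $X_1\ni u_1,v_1$ and $X_2\ni u_2,v_2$. The four vertices are distinct, since $G$ has no bridge. Let $G_i$ arise from $G[X_i]$ by adding a new edge $u_iv_i$. It is a connected bridgeless cubic graph.

A perfect matching of $G$ contains both edges of the cut or neither of them. Hence $M$ and $N$ induce perfect matchings $M_i$ and $N_i$ of $G_i$, where the new edge is used exactly when the cut edges are. Each bond of $G_i$ gives a bond of $G$ of the same size, with the new edge replaced by a cut edge if necessary. Therefore $M_i$ is admissible, and $N_i$ is clearly its companion. Put $F_i=G_i-M_i$.

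The sum $c(G_1-N_1)+c(G_2-N_2)$ equals $c(G-N)$ if $u_1u_2\in N$, and it equals $c(G-N)+1$ otherwise. By the minimality of $G$,
\[
\Ex\, c(G-N)\le \frac{n+8}{5}-s(F_1)-s(F_2)-\Pro(u_1u_2\notin N).
\]
If $u_1u_2\in M$, then the last probability is $4/5$ and $s(F_1)+s(F_2)=s(F)$. If $u_1u_2\notin M$, then the probability is $3/5$, and one circuit of $F$ splits into two circuits of the same total length. In that case Lemma~\ref{lemSplit} gives $s(F_1)+s(F_2)\ge s(F)+1/5$. Either way $(G,M,N)$ satisfies Theorem~\ref{thmRandom}, a contradiction.
\end{proof}

\begin{lemma}
\label{lem3cut}
Each cut of size $3$ in $G$ separates a single vertex.
\end{lemma}
\begin{proof}
Suppose that both sides of such a cut have more than one vertex. Contracting one side or the other gives two smaller connected bridgeless cubic graphs $G_1$ and $G_2$, with $n+2$ vertices in total. Both $M$ and $N$ have exactly one edge in the cut, so they induce perfect matchings $M_i$ and $N_i$ of $G_i$. The contracted side is connected, and so every bond of $G_i$ is a bond of $G$. Thus $M_i$ is admissible and $N_i$ is its companion. Put $F_i=G_i-M_i$.

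Exactly one circuit of $G-N$ crosses the cut, and therefore
\[
\Ex\, c(G-N)=\Ex\, c(G_1-N_1)+\Ex\, c(G_2-N_2)-1\le \frac{n+5}{5}-s(F_1)-s(F_2).
\]
The circuit of $F$ that crosses the cut, of length $\ell$, splits into two circuits of total length $\ell+2$. By Lemma~\ref{lemSplit} we have $s(F_1)+s(F_2)\ge s(F)+1/5$, which is again a contradiction.
\end{proof}

We record two consequences. First, if $n\ge 6$, then $G$ has no circuit of length $2$ or $3$. Second, $G$ is $3$-edge-connected, so every non-empty cut with at most four edges is a bond. Since $M$ is admissible,
\begin{equation}
\text{every non-empty cut contained in $M$ has at least five edges.}
\label{eqFive}
\end{equation}

\subsection{Ordering the graph}

We call a circuit of $F$ \emph{special} if its length is $5$, $7$, or $9$. A \emph{part} is either the vertex set of a special circuit or a single vertex lying on no special circuit. Let $H$ be the graph obtained from $G$ by contracting every part to one vertex and deleting the loops.

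\begin{lemma}
\label{lemH}
The graph $H$ has no cut vertex.
\end{lemma}
\begin{proof}
A bridgeless cubic graph has no cut vertex, so a one-vertex part is not a cut vertex of $H$. Let $C$ be a special circuit. For every component $Y$ of $G-V(C)$ we have $\delta(V(Y))\subseteq\delta(V(C))\subseteq M$. By (\ref{eqFive}), each component takes at least five of the at most nine edges of $\delta(V(C))$. Hence there is only one component.
\end{proof}

Choose an edge $e_0\in M$ whose ends lie in different parts. Any edge leaving a special circuit will do, and if there is no special circuit, then any edge of $M$ will do. We use the theorem of Lempel, Even, and Cederbaum \cite{LEC}: if $xy$ is an edge of a connected graph without cut vertices, then the vertices can be ordered so that $x$ is first, $y$ is last, and every other vertex has both an earlier and a later neighbour.

Apply this theorem to $H$ and $e_0$. Direct $e_0$ from the last part to the first one, and direct every other edge of $H$ from its earlier end to its later end. Then each part has at least one entering edge and at least one leaving edge. The orientation does not depend on $N$.

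Let $B$ be a part. Each component of the subgraph of $G-N$ induced by $B$ is a circuit or a path, possibly with a single vertex. A path is continued in $G-N$ by two edges of $\delta(B)$. We call the path \emph{mixed} if one of them enters $B$ and the other leaves $B$. Give weight $1$ to each circuit, weight $0$ to each mixed path, and weight $1/2$ to each remaining path. Let $W(B)$ be the expected total weight of the components in $B$.

\begin{lemma}
\label{lemCount}
We have $\Ex\, c(G-N)\le 4/5+\sum_B W(B)$, where $B$ runs over all parts.
\end{lemma}
\begin{proof}
The expected number of circuits of $G-N$ through $e_0$ is $4/5$. Let $D$ be any other circuit of $G-N$. If $D$ lies in one part, then it has weight $1$. Otherwise $D$ contains a path continued by two leaving edges in the first part that it meets. It also contains a path continued by two entering edges in the last part that it meets. These two paths have total weight $1$.
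\end{proof}

\begin{lemma}
\label{lemOrdinary}
If $C$ is a circuit of $F$ that is not special, then
\[
\sum_{v\in V(C)} W(\{v\})\le |C|/5-1/5.
\]
\end{lemma}
\begin{proof}
At each vertex $v$ of $C$, two edges have the same direction and the third edge $e_v$ has the opposite direction. The one-vertex path $v$ has weight $1/2$ if $e_v\in N$, and weight $0$ otherwise. Hence $W(\{v\})$ is $1/10$ if $e_v\in M$, and it is $1/5$ otherwise. At the first and at the last vertex of $C$ in our order, the two edges of $C$ have the same direction. Thus $e_v\in M$ for these two vertices.
\end{proof}

\subsection{Special circuits}

Fix a special circuit $C$ of length $\ell$ and write $W(C)$ for the weight of its part. Our aim is to show that $W(C)\le \ell/5-s(\ell)$. As $F$ has at least two odd circuits, we have $n\ge 10$, so all circuits of $G$ have length at least $4$.

A vertex of $C$ is \emph{outer} if it is incident with an edge of $\delta(V(C))$. The other vertices of $C$ are ends of chords. Let $d$ be the number of outer vertices. By (\ref{eqFive}), either $d=\ell$ or $(\ell,d)$ is one of $(7,5)$, $(9,5)$, and $(9,7)$. The outer vertices fall into two non-empty \emph{classes}, according to whether their edge of $\delta(V(C))$ enters or leaves $C$. Since $d$ is odd, one class is even and the other is odd.

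An outer vertex is \emph{marked} if its edge of $\delta(V(C))$ belongs to $N$. This happens with probability $1/5$. Let $m$ be the number of marked vertices. Then $m$ is odd and
\begin{equation}
\Ex(m-1)=d/5-1.
\label{eqMarks}
\end{equation}

The ends of the paths in the part are exactly the unmarked outer vertices. So the expected number of paths is $2d/5$, and a path is mixed when its ends lie in different classes. Let $\mu$ be the number of mixed paths. Let $\iota$ be the number of circuits of $G-N$ inside $V(C)$, which we call \emph{inner}. Then
\begin{equation}
W(C)=d/5-\tfrac12\,\Ex\,\mu+\Ex\,\iota.
\label{eqW}
\end{equation}
We will use two observations repeatedly. Every outer vertex on an inner circuit is marked. If a class contains an odd number of unmarked vertices, then $\mu\ge1$.

\begin{lemma}
\label{lemChordless}
If $C$ has no chord, then $W(C)\le \ell/5-s(\ell)$.
\end{lemma}
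\begin{proof}
Divide $C$ into maximal \emph{intervals} of consecutive vertices from one class. There are $2k$ intervals for some $k\ge1$, and $2k$ edges of $C$ join different intervals. Let $\beta$ be the number of these edges that are not in $N$, so $\Ex\,\beta=6k/5$. Let $\varphi$ be the number of intervals all of whose vertices are marked. We claim that
\begin{equation}
\mu-2\iota\ge\beta-2\varphi.
\label{eqIntervals}
\end{equation}
If $C$ is a circuit of $G-N$, this reads $-2\ge-2k$. Otherwise $\iota=0$. Consider a path that uses $b\ge1$ edges joining different intervals. It has $b-1$ whole intervals in its interior, and their vertices are marked. Together these edges and intervals contribute $b-2(b-1)=2-b$ to the right-hand side. This number is positive only for $b=1$, and then the path is mixed. This proves (\ref{eqIntervals}).

From (\ref{eqW}) and (\ref{eqIntervals}) we obtain
\[
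W(C)\le \ell/5-3k/5+\Ex\,\varphi.
\]
Each interval is completely marked with probability at most $1/5$. Hence for $k\ge2$ we get $W(C)\le\ell/5-2/5$, which suffices.

Let $k=1$, and let the two intervals have $a<b$ vertices. We must show that $\Ex\,\varphi$ is at most $1/5$, $4/15$, and $1/3$ for $\ell=5$, $7$, and $9$, respectively. We use (\ref{eqMarks}) and the fact that $m$ is odd.
\begin{itemize}
\item Let $\ell=5$. Then $m=1$ always, so the longer interval is never completely marked. Thus $\Ex\,\varphi\le1/5$.
\item Let $\ell=7$, so $\Ex(m-1)=2/5$. If $a=1$, then the longer interval is completely marked only when $m=7$, and $\Ex\,\varphi\le1/5+1/15=4/15$. If $a\ge2$, then $\varphi\le(m-1)/2$, and $\Ex\,\varphi\le1/5$.
\item Let $\ell=9$, so $\Ex(m-1)=4/5$. If $a\le3$, then the longer interval is completely marked only when $m\ge7$, and $\Ex\,\varphi\le1/5+2/15=1/3$. If $a=4$, then $\varphi\le(m-1)/4$, and $\Ex\,\varphi\le1/5$. \qedhere
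\end{itemize}
\end{proof}

\begin{lemma}
\label{lemFiveOuter}
If $(\ell,d)$ is $(7,5)$ or $(9,5)$, then $W(C)\le\ell/5-2/5$.
\end{lemma}
\begin{proof}
By (\ref{eqMarks}), exactly one vertex is marked. It lies in the even class with probability at least $2/5$, and then $\mu\ge1$. Hence $W(C)\le4/5+\Ex\,\iota$. An inner circuit contains at most one outer vertex. For $\ell=7$ it would have at most three vertices, so $\iota=0$ and we are done.

Let $\ell=9$. Only five vertices are available for inner circuits at any time, so $\iota\le1$. It suffices to show that $\Ex\,\iota\le3/5$. The four ends of chords divide $C$ into four arcs, which contain five outer vertices in total. An outer vertex on an inner circuit must be the only outer vertex of its arc. There are at most three such vertices, and each is marked with probability $1/5$. This proves the bound unless the four ends of chords span a circuit $D$.

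If they do, then $D$ is unique, because $G$ has no triangle. At least two edges of $D$ belong to $C$, so two arcs contain no outer vertex. Consequently at most one arc has exactly one outer vertex. Moreover, $D$ contains a chord, and at an end of this chord some edge of $C$ lies outside $D$. This edge belongs to $N$ whenever $D$ is a circuit of $G-N$. Therefore $\Ex\,\iota\le1/5+2/5$.
\end{proof}

\begin{lemma}
\label{lemOneChord}
If $(\ell,d)=(9,7)$, then $W(C)\le 9/5-4/15=23/15$.
\end{lemma}
\begin{proof}
Let $pq$ be the chord. Its ends divide $C$ into a short arc with two or three outer vertices and a long arc with five or four. Let $D$ be the circuit formed by the chord and the short arc, and let $\alpha$ be the probability that $D$ is a circuit of $G-N$. All three circuits inside $V(C)$ pass through $p$, so $\iota\le1$. An inner circuit forces $m\ge3$, and an inner circuit other than $D$ forces $m\ge5$. By (\ref{eqMarks}),
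\begin{equation}
\Pro(m\ge3)+\Pro(m\ge5)\le\tfrac12\,\Ex(m-1)=1/5.
\label{eqBudget}
\end{equation}
In particular $\Ex\,\iota\le1/5$. By (\ref{eqW}), we are done whenever
\begin{equation}
\Ex\,\mu\ge2/15.
\label{eqGoal}
\end{equation}

Let $Z$ be the even class. If $|Z|\ge4$, then the odd class has at most three vertices. With probability at least $2/5$ none of them is marked, and (\ref{eqGoal}) follows.

So let $|Z|=2$, and let $r$ be the probability that both vertices of $Z$ are marked. Exactly one of them is marked with probability $2/5-2r$. Thus (\ref{eqW}) gives $W(C)\le6/5+r+\Ex\,\iota$. Let $\alpha'$ be the probability that $m=3$, both vertices of $Z$ are marked, and $D$ is a circuit of $G-N$. The two events counted by $r$ and $\Ex\,\iota$ each imply $m\ge3$. If both occur, then either $m\ge5$ or the event defining $\alpha'$ occurs. Hence (\ref{eqBudget}) yields $r+\Ex\,\iota\le1/5+\alpha'$, and so $W(C)\le7/5+\alpha'$. We may therefore assume that
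\[
\alpha\ge\alpha'>2/15.
\]

Suppose that $D$ has length $5$. The number of edges of $N$ in $\delta(V(D))$ is at least $1$, and its expectation is $3/5+4/5=7/5$. It equals $5$ with probability $\alpha$, so $\alpha\le1/10$, a contradiction. Hence $D=pabqp$ for two outer vertices $a$ and $b$. As $\alpha'>0$, the set $Z\cup\{a,b\}$ has at most three elements, so $Z$ contains $a$ or $b$.

Assume that $Z$ contains exactly one of them. With probability at least $2/5-1/5$ we have $ab\in N$ and $pq\notin N$. Then $apqb$ is a mixed path, and (\ref{eqGoal}) holds.

Finally, let $Z=\{a,b\}$. If $D$ is a circuit of $G-N$, then $a$ is marked and $pq\notin N$. So the probability that $a$ is marked and $pq\in N$ is at most $1/5-\alpha$. If $pq\in N$ and $a$ is not marked, then $ab\in N$. It follows that
\[
\Pro(pq\in N\text{ and }ab\in N)\ge\alpha>2/15.
\]
By (\ref{eqBudget}) we also have $\Pro(m\ge5)\le1/5-\alpha<1/15$. Thus, with probability greater than $1/15$, both $pq$ and $ab$ belong to $N$ and some vertex of the long arc is unmarked. In this event the paths starting at $a$ and at $b$ run through $p$ and $q$, respectively, and end on the long arc. Both are mixed, which proves (\ref{eqGoal}).
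\end{proof}

\subsection{Proof of Theorem~\ref{thmRandom}}

\begin{proof}[Proof of Theorem~\ref{thmRandom}]
Consider the smallest counterexample fixed above. By Lemmas~\ref{lemOrdinary}--\ref{lemOneChord}, the parts contained in a circuit $C$ of $F$ have total weight at most $|C|/5-s(|C|)$. Lemma~\ref{lemCount} then gives
\[
\Ex\, c(G-N)\le 4/5+\sum_{C\in F}\bigl(|C|/5-s(|C|)\bigr)=\frac{n+4}{5}-s(F).
\]
This contradiction proves the theorem.
\end{proof}

\section{Oddness of cubic graphs}

We now turn Theorem~\ref{thmRandom} into a bound on the oddness.

\begin{theorem}
\label{thmMain}
Every connected bridgeless cubic graph on $n$ vertices has a $2$-factor with at most $(7n+24)/47$ odd circuits.
\end{theorem}

Let $G$ be such a graph. We produce two $2$-factors of $G$. The first is good when it has few short odd circuits, and the second is good when the first has many.

\subsection{The first $2$-factor}

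Kaiser and Škrekovski \cite{KS} proved that every bridgeless cubic graph has a $2$-factor that intersects all bonds of sizes $3$ and $4$. Let $F_1$ be such a $2$-factor of $G$. The complementary perfect matching $M$ is admissible. Let $d_i$ be the number of circuits of length $i$ in $F_1$, so that $\sum_i i\,d_i=n$ and $d_3=0$. Counting the odd circuits of $F_1$, we get
\begin{equation}
\omega(G)\le d_5+d_7+d_9+\sum_{\substack{i\ge11\\ i\text{ odd}}}d_i.
\label{eqFirst}
\end{equation}

\subsection{The second $2$-factor}

By Lemma~\ref{lemCompanion}, the matching $M$ has a companion $N$. Let $F_2$ be an outcome of $G-N$ with the fewest circuits. Then $\omega(G)\le c(F_2)\le\Ex\,c(G-N)$, and Theorem~\ref{thmRandom} gives
\begin{equation}
\omega(G)\le\frac45+\frac35\,d_5+\frac{16}{15}\,d_7+\frac{23}{15}\,d_9+\sum_{i\notin\{5,7,9\}}\frac{i-1}{5}\,d_i.
\label{eqSecond}
\end{equation}

\subsection{Proof of Theorem~\ref{thmMain}}

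\begin{proof}[Proof of Theorem~\ref{thmMain}]
Add $17$ times (\ref{eqFirst}) to $30$ times (\ref{eqSecond}). The result is
\[
47\,\omega(G)\le 24+35\,d_5+49\,d_7+63\,d_9+\sum_{\substack{i\ge11\\ i\text{ odd}}}(6i+11)\,d_i+\sum_{i\text{ even}}(6i-6)\,d_i.
\]
For every $i$, the coefficient of $d_i$ is at most $7i$. Hence $47\,\omega(G)\le 7n+24$.
\end{proof}

The first corollary follows from Theorem~\ref{thmMain} and the construction in \cite{LMMS}.

\begin{corollary}
\label{corRatio}
We have $47/7\le A_\omega\le 15/2$.
\end{corollary}

\begin{corollary}
\label{corAlg}
A $2$-factor satisfying Theorem~\ref{thmMain} can be found in polynomial time.
\end{corollary}
\begin{proof}
Boyd, Iwata, and Takazawa \cite{BIT} gave a polynomial-time algorithm that finds $F_1$. A rational point of the perfect matching polytope can be written in polynomial time as a convex combination of polynomially many perfect matchings \cite{GLS}. Theorem~\ref{thmRandom} holds for every companion, so we may choose $F_2$ among the complements of these matchings. The proof of Theorem~\ref{thmMain} shows that $F_1$ or $F_2$ has at most $(7n+24)/47$ odd circuits.
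\end{proof}

Combining the two estimates in the ratio $1:2$ would give $\omega(G)\le(2n+8)/15$, and hence $A_\omega=7.5$, if every odd circuit had saving $1/2$. However, the Petersen graph shows that Theorem~\ref{thmRandom} is false for any value $s(5)>2/5$. A full solution of Problem~\ref{prob} therefore needs more than larger savings.

\end{document}
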